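\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\xo}{x_{\rm opt}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\pagestyle{plain}

\title{Recovery of Points Near a Manifold from Random Projections:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the two recovery guarantees of Iwen and Maggioni for points $x \in \R^D$ near a compact $d$-dimensional submanifold of $\R^D$. The first uses a number of random linear measurements independent of $D$ and holds for each fixed $x$. The second is uniform in $x$ and uses a number of measurements logarithmic in $D$. Both are deduced from one deterministic inequality, which asks only that the measurement matrix be well conditioned on finitely many subspaces of dimension at most $d+1$. No embedding theorem for manifolds is used. The same argument allows measurement noise, and it extends the uniform guarantee from a neighborhood of the manifold to all of $\R^D$.
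\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

In this paper we give an elementary analysis of a reconstruction method for compressed sensing with manifold models. A signal $x \in \R^D$ lies near a compact $d$-dimensional submanifold $\cM$, and one observes $Mx$ for a random $m \times D$ matrix $M$. The aim is to approximate $x$ about as well as the nearest point of $\cM$ does, with $m$ much smaller than $D$.

Baraniuk and Wakin \cite{BW} showed that a random $M$ nearly preserves all distances on $\cM$, and Wakin \cite{Wakin} deduced error bounds for a decoder that minimizes the residual over the whole manifold. Iwen and Maggioni \cite{IM} obtained guarantees for an explicit algorithm. They replace $\cM$ by the affine planes of a Geometric Multi-Resolution Analysis (GMRA) \cite{ACM}, select one plane by a nearest neighbor search among the projected centers, and solve a least squares problem on it. Their two main results, Propositions~1 and~2 of \cite{IM}, are a nonuniform and a uniform error bound for this algorithm. The two are proven under different sets of assumptions on $M$. Most of the work goes into the uniform one, for which the construction of \cite{BW} is adapted twice, using nets in enlarged tangent spaces and Taylor expansions along geodesics.

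Later work has sharpened the embedding theorem and treated other measurement models. Eftekhari and Wakin \cite{EW} use chaining to remove $D$ from the embedding dimension, and analyze minimization over $\cM$ itself. Iwen, Krahmer, Krause-Solberg, and Maly \cite{IKKM} and Iwen, Lybrand, Nelson, and Saab \cite{ILNS} analyze GMRA decoders for one-bit measurements. The argument of \cite{ILNS} is brief, but it rests on a binary embedding theorem for sets of bounded Gaussian width, concerns signals on the manifold, and needs a number of measurements polynomial in the inverse precision. Closest in method to the present paper is the work of Bora, Jalal, Price, and Dimakis \cite{BJPD} on generative models. They use nets to obtain an embedding with additive slack, which suffices for a decoder that minimizes over the whole model.

\subsection{Methods and Results}

We reprove both main results of \cite{IM} without embedding $\cM$. Fix one point $z \in \cM$ and regard the data $y$ as a noisy measurement of $z$, whatever signal produced it. The algorithm only considers points $w$ on the GMRA planes. As $w$ ranges over one plane, $z - w$ stays in a fixed subspace of dimension at most $d+1$. If $M$ is well conditioned on these subspaces, a few triangle inequalities give
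\[
\|z - \cA(y)\| \le 10\,\|y - Mz\| + 3\eta \qquad \text{for every } y \in \R^m,
\]
where $\cA$ is the algorithm and $\eta$ is the accuracy of the GMRA. Taking $z$ to be the point of $\cM$ nearest to $x$ gives the nonuniform result. Letting $z$ run over a finite net of $\cM$ gives the uniform result, because the distance to the net is just more noise.

This one inequality replaces Lemmas~2--4, 8, and~9 of \cite{IM}, together with both appendices. The intermediate statements of that paper are bypassed, not reproved. We quote only two standard facts: the concentration of $\|Mv\|$ for a single vector $v$, and a lower bound on the volume of a small ball in $\cM$.

The individual tools are familiar. Comparing residuals is the usual route to instance optimality \cite{CDD,BJPD}. Adjoining one vector to a subspace is standard in sketched least squares \cite{Sarlos}, and controlling only the distances from one point is the idea of nearest neighbor preserving embeddings \cite{IN}. Other borrowed steps are credited where they occur. What is new here is the observation that the inequality above holds for the two-step algorithm and accounts for both results.

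Section~\ref{sec:Setup} fixes notation and states the results. Section~\ref{sec:Alg} bounds the error and the running time of the algorithm, and Section~\ref{sec:Rows} counts the measurements.

\section{Notation and Setup}
\label{sec:Setup}

The Euclidean norm is written $\|\cdot\|$, and logarithms are natural. A set is \emph{$t$-separated} if its distinct points are more than $t$ apart. Let $\cM \subset \R^D$ be a compact smooth submanifold of dimension $d \ge 1$ and volume $V$. As in the covering estimate on which \cite{IM} relies, $\cM$ has no boundary. Its reach is the supremum of all $t$ such that every point within distance $t$ of $\cM$ has a unique nearest point on $\cM$. We put $\tau = \min\{1, \reach(\cM)\}$. For $x \in \R^D$, let $\xo$ be any nearest point of $\cM$. We also use the norm
\[
\|v\|_* = \|v\| + \frac{1}{\sqrt d}\,\|v\|_1, \qquad \text{which satisfies} \qquad \|v\| \le \|v\|_* \le 2\sqrt{D}\,\|v\|.
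\]

Only one scale $J$ of the GMRA is needed. It consists of centers $c_1, \dots, c_K \in \R^D$ and affine planes
\[
A_k = c_k + \range(\Phi_k^{\rm T}),
\]
where each $\Phi_k$ is a $d \times D$ matrix with orthonormal rows. Let $C_1$, $\tilde C$, and $j_0$ be the GMRA constants of \cite[Section~2]{IM}, and set
\[
\sigma = C_1 2^{-J}, \qquad \eta = \tilde C\, 2^{-J}.
\]
For $J > j_0$, Properties 2(b), 3(a), and 3(b) in the definition given there include the following two statements. We assume nothing else about the GMRA.
\begin{enumerate}
\item[(G1)] \textbf{Separation:} $\|c_k - c_l\| > \sigma$ for $k \ne l$, and $\dist(c_k, \cM) < \sigma/4$ for all $k$.
\item[(G2)] \textbf{Approximation:} If $z \in \cM$ and $\|z - c_k\| \le 16 \min_l \|z - c_l\|$, then $\dist(z, A_k) \le \eta$.
\end{enumerate}
Here $\tilde C$ is one constant valid on all of $\cM$, as is implicit in the uniform result of \cite{IM}. The nonuniform result uses (G2) only at $z = \xo$.

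\subsection{Main Results}
\label{sec:Results}

Fix a precision $\delta > 0$, a failure probability $p \in (0,1)$, and a scale $J > j_0$ with $\eta \le \delta/6$. Put
\[
r = \min\{\delta, \tau, \sigma\}.
\]
Let $M$ be a random $m \times D$ matrix with the Johnson--Lindenstrauss property: for some $c > 0$,
\begin{equation}
\label{eq:JL}
\Pr\left[\, \big|\, \|Mv\| - 1 \,\big| > \tfrac15 \,\right] \le 2e^{-cm} \qquad \text{for each unit vector } v \in \R^D.
\end{equation}
This holds with $c = 1/30$ if $M$ has independent $N(0,1/m)$ entries, or is a uniformly random orthogonal projection scaled by $\sqrt{D/m}$. Indeed, in both cases $\Pr[\|Mv\|^2 \ge t]$ for $t > 1$ and $\Pr[\|Mv\|^2 \le t]$ for $t < 1$ are at most $(te^{1-t})^{m/2}$, by the chi-square Chernoff bound and by \cite[Lemma~2.2]{DG}, respectively. Take $t = 36/25$ and $t = 16/25$.

Let $\cA : \R^m \to \R^D$ be Algorithm~\ref{alg:A} below. The first result concerns a single signal.

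\begin{prop}
\label{prop:1}
Fix $x \in \R^D$ and suppose that
\begin{equation}
\label{eq:m1}
cm \ge d \log \frac{88\sqrt d}{r} + \log \frac{44 V}{p}.
\end{equation}
Then, with probability at least $1-p$, for all $\xi \in \R^m$,
\begin{equation}
\label{eq:err1}
\|x - \cA(Mx + \xi)\| < 16\,\|x - \xo\| + 10\,\|\xi\| + \delta.
\end{equation}
After preprocessing, $\cA$ can be evaluated in $O(md + dD)$ time.
\end{prop}

\noindent\textit{Proof:} Combine Theorem~\ref{thm:rows1}, Theorem~\ref{thm:error}(a), and Lemma~\ref{lem:time}.~~$\Box$\\

The second result concerns all signals at once.

\begin{prop}
\label{prop:2}
Suppose that
\begin{equation}
\label{eq:m2}
cm \ge 3d \log \frac{320 D}{r} + \log \frac{44 V^2}{p}.
\end{equation}
Then, with probability at least $1-p$, for all $x \in \R^D$ and all $\xi \in \R^m$,
\begin{equation}
\label{eq:err2}
\|x - \cA(Mx + \xi)\| < 16\,\|x - \xo\| + \frac{16}{\sqrt d}\,\|x - \xo\|_1 + 10\,\|\xi\| + \delta.
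\end{equation}
After preprocessing, $\cA$ can be evaluated in $O(md + dD)$ time.
\end{prop}

\noindent\textit{Proof:} Combine Theorem~\ref{thm:rows2}, Theorem~\ref{thm:error}(b), and Lemma~\ref{lem:time}.~~$\Box$\\

To compare with \cite{IM}, set $\xi = 0$, fix $p$, and assume without loss that $\delta \le 1/2$. As in that paper, implied constants in $J$ and $m$ may depend on the GMRA constants. The least admissible scale satisfies $J = O(\log(1/(\delta\tau)))$, and for every admissible scale of this order we have $\log(1/r) = O(\log(1/(\delta\tau)))$. Conditions \eqref{eq:m1} and \eqref{eq:m2} are therefore met with
\[
m = O\left(d \log \frac{d}{\delta\tau} + \log V\right) \qquad \text{and} \qquad m = O\left(d \log \frac{D}{\delta\tau} + \log V\right),
\]
respectively. These are the measurement bounds of \cite[Propositions~1 and~2]{IM}, and \eqref{eq:err1} and \eqref{eq:err2} are the corresponding error bounds. The second of those propositions also requires $x$ to be close to $\cM$, a hypothesis that is not needed here. Running times are compared in Section~\ref{sec:Time}.

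\subsection{The Measurement Matrix}
\label{sec:Matrix}

Both proofs use one kind of condition on $M$.

\begin{Def}
The matrix $M$ \emph{embeds} a linear subspace $W \subset \R^D$ if
\[
\tfrac12 \|v\| \le \|Mv\| \le \tfrac32 \|v\| \qquad \text{for all } v \in W.
\]
It embeds a family of subspaces if it embeds each member.
\end{Def}

For $z \in \cM$ and $1 \le k \le K$, let
\[
W_k(z) = \R\,(z - c_k) + \range(\Phi_k^{\rm T}).
\]
This subspace contains $z - w$ for every $w \in A_k$. Let $Z$ be a maximal $h$-separated subset of $\cM$, where $h = \delta/(80\sqrt D)$. By maximality, every point of $\cM$ is within $h$ of $Z$. We use two families of subspaces, all of dimension at most $d+1$.
\begin{enumerate}
\item \textbf{For a given $x$:} $\cF_1(x)$ consists of $W_1(\xo), \dots, W_K(\xo)$ and $\R\,(x - \xo)$.
\item \textbf{For all $x$:} $\cF_2$ consists of the $W_k(z)$ with $z \in Z$ and $1 \le k \le K$, together with the $d$-dimensional coordinate subspaces of $\R^D$.
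\end{enumerate}

\section{The Reconstruction Algorithm}
\label{sec:Alg}

Algorithm~\ref{alg:A} is the algorithm of \cite{IM}, with a factor of $2$ allowed in the nearest neighbor search. The error bounds hold for every permitted choice in its first two lines. In particular, they hold for the original algorithm, which takes an exact nearest neighbor.

\begin{algorithm}[ht]
\caption{Compute $\cA(y)$ from $y \in \R^m$}
\label{alg:A}
\begin{algorithmic}[1]
\STATE Choose $k'$ with $\|y - Mc_{k'}\| \le 2 \min_k \|y - Mc_k\|$.
\STATE Choose $u \in \R^d$ minimizing $\|y - M(c_{k'} + \Phi_{k'}^{\rm T} u)\|$.
\STATE Output $\cA(y) = c_{k'} + \Phi_{k'}^{\rm T} u$.
\end{algorithmic}
\end{algorithm}

The next lemma is the main step. If the noise is large compared with the distance from $z$ to the centers, the selected center is already accurate enough. If it is small, (G2) applies to the selected plane.

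\begin{lem}
\label{lem:main}
Let $z \in \cM$, and suppose that $M$ embeds $W_1(z), \dots, W_K(z)$. Then, for every $y \in \R^m$,
\[
\|z - \cA(y)\| \le 10\,\|y - Mz\| + 3\eta.
\]
\end{lem}

\noindent\textit{Proof:} Write $\hat x = \cA(y)$, $R(w) = \|y - Mw\|$, $\nu = R(z)$, and $\rho = \min_k \|z - c_k\|$. If $w$ lies on any plane $A_k$, then $z - w \in W_k(z)$, so the triangle inequality gives
\begin{equation}
\label{eq:R}
R(w) \le \nu + \tfrac32 \|z - w\| \qquad \text{and} \qquad \|z - w\| \le 2\nu + 2R(w).
\end{equation}
Since $\hat x$ minimizes $R$ on $A_{k'}$, which contains $c_{k'}$, the first inequality yields
\[
R(\hat x) \le R(c_{k'}) \le 2 \min_k R(c_k) \le 2\nu + 3\rho.
\]
By the second, both $\|z - \hat x\|$ and $\|z - c_{k'}\|$ are at most $6\nu + 6\rho$.

If $3\rho \le 2\nu$, then $\|z - \hat x\| \le 10\nu$. Otherwise $\|z - c_{k'}\| \le 15\rho$, and (G2) provides $w \in A_{k'}$ with $\|z - w\| \le \eta$. In that case \eqref{eq:R} gives $R(\hat x) \le R(w) \le \nu + \frac32\eta$, and then $\|z - \hat x\| \le 4\nu + 3\eta$.~~$\Box$\\

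Both error bounds follow by choosing $z$.

\begin{thm}
\label{thm:error}
\textup{(a)} If $M$ embeds $\cF_1(x)$, then \eqref{eq:err1} holds for all $\xi$.
\textup{(b)} If $M$ embeds $\cF_2$, then \eqref{eq:err2} holds for all $x$ and $\xi$.
\end{thm}

\noindent\textit{Proof:} For any $z$ to which Lemma~\ref{lem:main} applies, the bound $3\eta \le \delta/2$ gives
\begin{equation}
\label{eq:both}
\|x - \cA(Mx + \xi)\| \le \|x - z\| + 10\,\|M(x - z)\| + 10\,\|\xi\| + \delta/2.
\end{equation}
For (a), take $z = \xo$ and use $\|M(x - \xo)\| \le \frac32\|x - \xo\|$.

For (b), we first bound $\|Mv\|$ by the usual block decomposition \cite{CRT} (compare \cite[Proposition~3.5]{NT}). Order the entries of $v$ by decreasing magnitude, and write $v = v_1 + v_2 + \cdots$ in consecutive blocks of $d$ entries, the last possibly shorter. Each entry of $v_{i+1}$ has magnitude at most $\|v_i\|_1/d$, so $\|v_{i+1}\| \le \|v_i\|_1/\sqrt d$. As $M$ embeds the coordinate subspaces,
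\[
\|Mv\| \le \tfrac32 \sum_i \|v_i\| \le \tfrac32 \|v\|_* \qquad \text{for all } v \in \R^D.
\]
Now take $z \in Z$ within $h$ of $\xo$. The first two terms on the right of \eqref{eq:both} sum to at most
\[
16\,\|x - z\|_* \le 16\,\|x - \xo\|_* + 32\sqrt D\, h = 16\,\|x - \xo\|_* + 2\delta/5,
\]
which proves \eqref{eq:err2}.~~$\Box$

\subsection{Implementation of Algorithm~\ref{alg:A}}
\label{sec:Time}

As in \cite{IM}, running time means the time per signal, and preprocessing that depends only on $M$ and the GMRA is not counted. Arithmetic, rounding, and array access have unit cost. We implement line~1 by a grid lookup, in the manner of Indyk and Motwani \cite{IMo}.

\begin{lem}
\label{lem:time}
After preprocessing, Algorithm~\ref{alg:A} can be carried out in $O(md + dD)$ time.
\end{lem}

\noindent\textit{Proof:} Store the points $a_k = Mc_k$ and the pseudoinverses of the matrices $M\Phi_k^{\rm T}$. Lines~2 and~3 then take $O(md)$ and $O(dD)$ time. We perform line~1 in $O(m)$ time. It is trivial if all $a_k$ coincide, so let $s$ and $\Delta$ be the smallest nonzero and the largest distance between them.

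If $\|y - a_1\| \ge 2\Delta$, then $\|y - a_k\| \ge \frac12\|y - a_1\|$ for all $k$, and $k' = 1$ is permitted. Otherwise, round each coordinate of $y$ to a multiple of $s/(6\sqrt m)$, obtaining $y'$ with $\|y - y'\| < s/6$. Only finitely many $y'$ arise. For each, store the index $k'$ of a nearest $a_k$ in nested arrays of depth $m$. If $a_l$ is nearest to $y$ and $t = \|y - a_l\|$, then $\|y - a_{k'}\| < t + s/3$. For $t \ge s/3$ this is at most $2t$. For $t < s/3$ we get $\|a_{k'} - a_l\| < 2t + s/3 < s$, so $a_{k'} = a_l$.~~$\Box$\\

The times stated in \cite{IM} are $m^{O(1)} + O(dD)$ and $2^{O(d)}\log V + O(md^2 + dD)$, and Lemma~\ref{lem:time} meets both. In \cite{IM} the first comes from approximate search and the second from exact search with cover trees. We use approximate search for both and do not rederive the cover tree estimate. The table above is exponentially large in $m$, so in practice one would prefer a tree-based search. Theorem~\ref{thm:error} does not depend on this choice.

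\section{Upper Bounds on the Number of Required Measurements}
\label{sec:Rows}

It remains to show that a random matrix embeds $\cF_1(x)$ or $\cF_2$. We need two routine lemmas. The first is the net argument of \cite{BDDW}.

\begin{lem}
\label{lem:subspace}
Let $\cF$ be a fixed finite family of subspaces of dimension at most $d+1$. A matrix satisfying \eqref{eq:JL} fails to embed $\cF$ with probability at most $22 \cdot 11^d\, |\cF|\, e^{-cm}$.
\end{lem}

\noindent\textit{Proof:} Let $Q$ be a maximal $\frac15$-separated subset of the unit sphere of a nonzero $W \in \cF$. Comparing volumes of balls of radii $\frac1{10}$ and $\frac{11}{10}$ in $W$ gives $|Q| \le 11^{d+1}$. Except with probability $2 \cdot 11^{d+1} e^{-cm}$, we have $\frac45 \le \|Mq\| \le \frac65$ for all $q \in Q$. Every unit vector $v \in W$ is within $\frac15$ of $Q$, so the norm $b$ of $M$ on $W$ satisfies $b \le \frac65 + \frac b5$. Hence $b \le \frac32$, and $\|Mv\| \ge \frac45 - \frac b5 \ge \frac12$. Take a union bound over $\cF$.~~$\Box$\\

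The second lemma is the only place where the geometry of $\cM$ enters. It uses the following estimate of Niyogi, Smale, and Weinberger \cite[Lemma~5.3]{NSW}. If $z \in \cM$ and $0 < s \le \tau/4$, then
\begin{equation}
\label{eq:vol}
\vol_d\big(\cM \cap B(z,s)\big) \ge \left(1 - \frac{s^2}{4\tau^2}\right)^{d/2} \omega_d\, s^d,
\end{equation}
where $B(z,s)$ is the Euclidean ball and $\omega_d$ is the volume of the unit ball in $\R^d$.

\begin{lem}
\label{lem:count}
We have $K \le V(8\sqrt d/r)^d$ and $|Z| \le V(320D/r)^d$.
\end{lem}

\noindent\textit{Proof:} The unit ball contains a cube of side $2/\sqrt d$, so the right side of \eqref{eq:vol} is at least $(s/\sqrt d)^d$. The balls of radius $s = \min\{t,\tau\}/4$ about the points of a $t$-separated subset of $\cM$ are disjoint. Such a subset therefore has at most $V(4\sqrt d/\min\{t,\tau\})^d$ points. For $Z$, take $t = h$ and use $d \le D$. For $K$, move each center to a nearest point of $\cM$ (compare \cite[Lemma~6]{IM}). By (G1), this gives $K$ distinct points that are $\sigma/2$-separated.~~$\Box$

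\subsection{The Number of Rows for a Given Signal}

\begin{thm}
\label{thm:rows1}
Fix $x \in \R^D$. Under \eqref{eq:m1}, $M$ embeds $\cF_1(x)$ with probability at least $1-p$.
\end{thm}

\noindent\textit{Proof:} We have $|\cF_1(x)| \le K + 1 \le 2K$. By Lemmas~\ref{lem:subspace} and~\ref{lem:count}, the failure probability is at most $44V(88\sqrt d/r)^d e^{-cm} \le p$.~~$\Box$

\subsection{The Number of Rows for All Signals}

\begin{thm}
\label{thm:rows2}
Under \eqref{eq:m2}, $M$ embeds $\cF_2$ with probability at least $1-p$.
\end{thm}

\noindent\textit{Proof:} Put $n = V(320D/r)^d$. Lemma~\ref{lem:count} gives $1 \le K \le n$ and $|Z| \le n$, so $|\cF_2| \le n^2 + D^d \le 2n^2D^d$. By Lemma~\ref{lem:subspace} and $r \le 1$, the failure probability is at most
\[
44\,n^2 (11D)^d e^{-cm} \le 44V^2(320D/r)^{3d} e^{-cm} \le p. \qquad \Box
\]

\section{Conclusion}

Both recovery guarantees of \cite{IM} follow from the noise stability of the algorithm at a single point of $\cM$. A bi-Lipschitz embedding of the manifold would control distances at every scale. That is more than recovery to precision $\delta$ requires, and avoiding it is what shortens the proof. Smoothness was used only to bound $K$ and $|Z|$. The same error bounds therefore hold for any compact set with a family of centers and planes satisfying (G2), using $O(d + \log K)$ measurements for a given signal and $O(d \log(2D) + \log K + \log|Z|)$ for all signals.

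\end{document}
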